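\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\polylog}{\operatorname{polylog}}
\newcommand{\den}{\operatorname{den}}
\newcommand{\cell}{\operatorname{cell}}
\newcommand{\word}{\operatorname{word}}

\title{Modular Subset Sum in Output-Linear and in Sublinear Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the problem of computing the set $X^*$ of all subset sums modulo $m$ of an input of length $n$. Axiotis et al.\ (SOSA'21) gave a randomized $\Oh(m\log^2 m)$ algorithm and a deterministic $\Oh(|X^*|\polylog |X^*|)$ algorithm. The best known bound in terms of $m$ is the recent $\Oh(n+m)$ of Le and Le (2026).

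We improve the state of the art in both parameters. Our first algorithm is deterministic and takes time $\Oh(n+|X^*|)$, which is optimal for listing $X^*$. Our second algorithm is Las Vegas and takes expected time
\[
\Oh\!\left(n+\frac{m\,(\log\log m)^{\Oh(1)}}{\log m}\right).
\]
To our knowledge it is the first algorithm with a sublinear dependence on $m$, even for a single target. It outputs the characteristic vector of $X^*$, and for this task it is optimal up to the $(\log\log m)^{\Oh(1)}$ factor.

We also show that, with randomization, $\Oh(n+|X^*|)$ group and dictionary operations suffice in every abelian group.
\end{abstract}

\section{Introduction}

An instance of \emph{Modular Subset Sum} consists of a modulus $m$, a multiset $X$ over $\Z_m$ and a target $t$. The question is whether some subset of $X$ sums to $t$ modulo $m$. We write $X^*$ for the set of all attainable sums and $n$ for the length of the input, which may list residues together with multiplicities.

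Bellman's dynamic program~\cite{Bellman} goes through the elements $x_1,x_2,\dots$ of $X$ and forms the sets $S^0=\{0\}$ and $S^i=S^{i-1}\cup(S^{i-1}+x_i)$. One step costs $\Oh(m)$ time, or $\Oh(m/\log m)$ time if the sets are packed into machine words~\cite{Pisinger}.

Ignoring the time to read the input, Koiliaris and Xu~\cite{KX} solved the problem in time $\widetilde\Oh(m^{5/4})$, and Axiotis et al.~\cite{Sketch} in randomized time $\Oh(m\log^7m)$. The starting point of our work is the paper of Axiotis, Backurs, Bringmann, Jin, Nakos, Tzamos and Wu~\cite{Simple}, which gives a randomized $\Oh(m\log^2m)$ algorithm and a deterministic $\Oh(|X^*|\polylog|X^*|)$ algorithm. Independently, Cardinal and Iacono~\cite{CI} obtained expected time $\Oh(m\log m)$. Pot\k{e}pa~\cite{Potepa} then reached deterministic time $\Oh(m\log m\,\alpha(m))$, and recently Le and Le~\cite{LeLe} reached deterministic time $\Oh(m)$. Under the Strong Exponential Time Hypothesis, time $\Oh(m^{1-\varepsilon})$ is impossible for every $\varepsilon>0$~\cite{ABHS}.

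Time $\Oh(m)$ is optimal if the output spends one machine word per residue. However, a list of $X^*$ occupies only $|X^*|$ words, and its characteristic vector only $\Oh(m/\log m)$ words. We match the first of these bounds and nearly match the second.

Our first algorithm (Section~\ref{sec:one}) is \emph{deterministic} and lists $X^*$ in time $\Oh(n+|X^*|)$. This removes all logarithmic factors from the output-sensitive bound of~\cite{Simple}, and it implies the time bound of~\cite{LeLe}. Appendix~\ref{app:groups} gives a randomized version for arbitrary abelian groups.

Our second algorithm (Section~\ref{sec:two}) is \emph{Las Vegas} and computes the characteristic vector of $X^*$ in expected time $\Oh(n+m(\log\log m)^{\Oh(1)}/\log m)$. In other words, the whole dynamic program costs only as much as $(\log\log m)^{\Oh(1)}$ of its packed steps. Both algorithms work for every modulus and can return a subset attaining a given target. We do not know whether the $\log\log m$ factors can be removed, or whether a sublinear bound can be achieved deterministically.

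\paragraph*{Techniques for the First Algorithm}
As in~\cite{Sketch,Simple}, each step computes the symmetric difference of $S$ and $S+y$, which is twice as large as the set of new sums. We view it as the boundary of $S$ in direction $y$. Le and Le~\cite{LeLe} derive this boundary from the boundary in the previous direction $x$, whose size was paid for by the previous step. We use their charging scheme, but replace their sorted interval lists by a graph search along $x$ (Lemma~\ref{lem:search}).

The search can miss only entire cosets of a subgroup. As in~\cite{KX,LeLe}, we group the elements by their order. When the order changes, we search along two earlier directions, of orders $d<d'$. Every coset that could be missed is then detected in the interval $(m/d',m/d]$, and these intervals are pairwise disjoint. This is the classical inequality $1/\operatorname{lcm}(d,d')\le 1/d-1/d'$ (cf.~\cite{Borwein}) in algorithmic form.

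\paragraph*{Techniques for the Second Algorithm}
A word that stores $\log m$ consecutive residues may change in $\log m$ different steps, one bit at a time. We therefore choose a layout that depends on the input. We shuffle the input and hold back its last few elements. A word stores the residues of a small high-dimensional grid, whose directions are short sums of held-back elements.

If $S$ is not constant on such a grid, then by isoperimetry it is locally far from invariant under some held-back element. In a random order, the next element is exchangeable with a held-back one, as in backwards analysis~\cite{Seidel}. So the next step makes substantial local progress. It follows that, on average, a word is non-constant during only $(\log\log m)^{\Oh(1)}$ steps (Lemma~\ref{lem:mixed}). To make this layout shiftable, we pick the directions close to $m/2,m/3,m/5,\dots$, so that by the Chinese remainder theorem each grid is almost equally spaced in $\Z_m$.

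\paragraph*{Further Related Work}
Bringmann and Nakos~\cite{BN} compute general $n$-fold sumsets in $\Z_m$ in near-linear output-sensitive time. Jo~\cite{Jo} finds Erd\H{o}s--Ginzburg--Ziv subsequences in linear time. For non-modular Subset Sum, near-linear time in the target is achieved in~\cite{Bringmann,Chan}, and almost-linear time in the largest item in~\cite{JinMao,CMZ}.

\section{Preliminaries}

We use a word RAM with constant-time arithmetic and bit operations on $\Oh(\log m)$-bit numbers. Logarithms are binary. A \emph{dictionary} over $\Z_m$ is an array of $m$ cells. By lazy initialization~\cite[Exercise~2.12]{AHU} it has no set-up cost and constant time per operation. We begin by merging equal residues, capping multiplicities at $m$, and discarding $0$. This takes time $\Oh(n)$.

We use the following standard facts~\cite{HW}. We have $m/\varphi(m)=\Oh(\log\log m)$, and $m$ has $m^{o(1)}$ divisors. There is a prime between $q$ and $2q$, and the product of the primes up to $q$ is $2^{\Omega(q)}$. Finally (Dirichlet), for every real $\alpha$ and integer $Q\ge1$ there are integers $a$ and $1\le q\le Q$ with $|q\alpha-a|\le1/Q$.

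For a finite subset $S$ of an abelian group, its \emph{boundary} in direction $y$ is
\[
\partial_yS=\{z:\text{exactly one of $z$ and $z+y$ lies in $S$}\}.
\]
The new sums $(S+y)\setminus S$ can be read off from $\partial_yS$. Since $|S+y|=|S|$, we have $|\partial_yS|=2|(S+y)\setminus S|$. We write $C^i=S^i\setminus S^{i-1}$.

Let $j<i$ and $U=C^j\cup\dots\cup C^{i-1}$. Then
\begin{equation}\label{eq:list}
\partial_{x_j}S^{i-1}\subseteq \partial_{x_j}S^{j-1}\cup U\cup(U-x_j),
\end{equation}
and the right-hand side can be listed with at most $4|U|$ entries. We keep all computed boundaries and store the sums in order of discovery, so this list is always available.

Given $S$ and $y$, call a coset $D$ of a subgroup $K$ \emph{hidden} if one of $D$ and $D+y$ is contained in $S$ and the other is disjoint from $S$. There are no hidden cosets if $y\in K$ or if $|K|>|S|$.

\begin{lemma}\label{lem:search}
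Let $R$ be a set of at most two group elements, generating the subgroup $K$. Suppose we are given a list $L_x\supseteq\partial_xS$ for each $x\in R$, and a list $Z$ that meets every hidden coset of $K$. Then $\partial_yS$ can be computed with $\Oh(1+|Z|+\sum_{x\in R}|L_x|+|\partial_yS|)$ group and dictionary operations.
\end{lemma}
\begin{proof}
Consider the graph on $\partial_yS$ with edges $\{z,z+x\}$ for $x\in R$. Run a graph search from those points of $Z$ and of the sets $L_x+\{0,x\}-\{0,y\}$ that lie in $\partial_yS$. The cost is as claimed.

Suppose a component $D$ contains no starting point, and let $z\in D$ and $x\in R$. None of $z,\ z+y,\ z-x,\ z-x+y$ lies in $\partial_xS$. So $S$ is constant on $\{z-x,z,z+x\}$ and on the translate of this set by $y$. Hence $z\pm x\in D$. It follows that $D$ is a coset of $K$ and that $S$ is constant on $D$ and on $D+y$. Thus $D$ is hidden and meets $Z$, a contradiction.
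\end{proof}

The following consequence lets us run Bellman's iteration in a prescribed order. It is needed only in Section~\ref{sec:two}.

\begin{lemma}\label{lem:order}
Let $g$ divide $m$. For a given sequence $x_1,\dots,x_n$, all the sets of new sums of Bellman's iteration modulo $g$ can be computed in time $\Oh(g\log\log m)+n\,m^{o(1)}$.
\end{lemma}
\begin{proof}
We run the iteration modulo every divisor $h$ of $g$, in increasing order of $h$, and store all boundaries. Elements divisible by $h$ have an empty boundary and are skipped. The first step that is not skipped acts on $\{0\}$ and is trivial.

For a later element $y$, let $x$ be the previous element that was not skipped, and let $h'=\gcd(x,h)<h$. Apply Lemma~\ref{lem:search} with $R=\{x\}$ and the list~\eqref{eq:list}. The cosets of $K$ are the residue classes modulo $h'$. Every hidden one belongs to $\partial_y(S\bmod h')$, which was stored in the run for $h'$. We take this set as $Z$. Each new class modulo $h'$ contains a new sum modulo $h$, so $|Z|\le|\partial_yS|$.

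The run for $h$ therefore takes time $\Oh(h+n\log m)$. Finally, $\sum_{h\mid g}h\le g^2/\varphi(g)=\Oh(g\log\log m)$.
\end{proof}

\section{Algorithm I: Searching Along Boundaries}\label{sec:one}

We describe a procedure that, given a bound $T$ exceeding the number of distinct input residues, either computes $X^*$ or finds that $|X^*|>T$, in time $\Oh(T)$. It needs the orders of the input elements, and Euclid's algorithm is too slow for this. We use table lookups instead.

\begin{lemma}\label{lem:orders}
Let $T=\Oh(m)$. After $\Oh(T)$ preprocessing time we can, for any $x\in\Z_m$ and in constant time, compute the order of $x$ or report that it exceeds $T$.
\end{lemma}
\begin{proof}
Write $\den(\alpha)$ for the reduced denominator of a rational $\alpha$. The order of $x$ is $\den(x/m)$. Let $Q=\lceil\sqrt T\rceil$ and cut $[0,1)$ into $4Q^2$ equal half-open intervals.

Each interval contains at most one rational with denominator at most $2Q$, and a first table stores its denominator. Looking up the fractional part of $\alpha$ thus gives $\den(\alpha)$ whenever $\den(\alpha)\le2Q$.

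For each interval, with left endpoint $\beta$, a second table stores a pair $0\le a\le q$ with $1\le q\le Q$ and $|q\beta-a|\le1/Q$. A pair $(a,q)$ serves $\Oh(Q/q)$ consecutive intervals. Both tables can therefore be filled in time $\Oh(Q^2)$ by enumerating pairs.

Suppose $\alpha=x/m$ has denominator $d\le T$. Look up $(a,q)$ and put $\gamma=|q\alpha-a|\le2/Q$. If $\gamma=0$, then $d\le Q$ and the first table gives $d$. Otherwise write $\gamma=b/d'$ in lowest terms, so that $d'\mid d$ and $d\mid qd'$. Then $\den(1/\gamma)=b=\gamma d'\le2Q$, so the first table gives $b$ and hence $d'$. It also gives $\den(d'\alpha)=d/d'\le Q$, and hence $d$.

We accept the result only if it is an integer $d\in[1,T]$ with $dx=0$. This check fails exactly when the order exceeds $T$.
\end{proof}

Bucket the distinct residues into nonempty classes by order, with orders $d_1<d_2<\cdots$. All elements of order greater than $T$, if there are any, form one last class. Process the classes in this order. Apply each residue $y$ repeatedly, until its copies run out or a step adds nothing. In the latter case $S+y=S$, so further copies are useless. Stop as soon as $|S|>T$.

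Each step calls Lemma~\ref{lem:search} with lists of the form~\eqref{eq:list}, and with the following parameters.
\begin{enumerate}
\item[(a)] In the first step of class $1$ or $2$, take $R=\emptyset$ and $Z=S\cup(S-y)$.
\item[(b)] In the first step of a class $h\ge3$, let $R$ consist of the last elements of classes $h-2$ and $h-1$. Take $Z=I_h\cup(I_h-y)$, where $I_h=S\cap(m/d_{h-1},\,m/d_{h-2}]$.
\item[(c)] In every other step, let $R$ consist of the element of the previous step, and take $Z=\emptyset$.
\end{enumerate}

\paragraph*{Correctness}
We check that $Z$ meets all hidden cosets. In case (a) this is clear.

In case (b), $K=g\Z_m$ with $g=\gcd(m/d_{h-1},m/d_{h-2})$. The number of integers in the interval defining $I_h$ is a positive multiple of $g$, so the interval meets every coset of $K$. Hence $I_h$ meets every coset contained in $S$, and $Z$ meets every hidden coset.

In case (c), either $y$ and the previous element have the same order, and so generate the same subgroup of $\Z_m$, or $|K|>T\ge|S|$. In both situations no coset is hidden.

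\paragraph*{Running Time}
We have $\sum_i|C^i|\le2T$, which bounds the total size of the computed boundaries by $4T$. Each residue causes at most one step that adds nothing, so there are $\Oh(T)$ steps. Case (a) occurs at most twice and costs $\Oh(T)$.

A set $C^i$ contributes to at most three of the lists~\eqref{eq:list}. One is the list for $x_i$ in step $i+1$. The others belong to the older element in case (b). Such a list spans the last step of class $h-2$ and all of class $h-1$, and a step lies in at most two of these ranges. So the lists have total length $\Oh(T)$.

To obtain $I_h$, we put each new sum $s\ne0$ into a bucket numbered $\lfloor m/s\rfloor$, provided this number is at most $T$. Then $I_h$ is the union of the buckets $d_{h-2},\dots,d_{h-1}-1$. Each bucket is read at most once, so the total cost is again $\Oh(T)$.

Every input residue lies in $X^*$, and so does $0$. We may therefore start with $T$ equal to one plus the number of distinct nonzero residues, and double $T$ until the procedure succeeds. The final value is at most $2|X^*|$. If we store with each sum the step that created it, then a subset attaining a target is found by subtracting the corresponding elements one after another. This proves our first result.

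\begin{theorem}\label{thm:one}
There is a deterministic algorithm that lists $X^*$, and finds a subset attaining a given target if one exists, in time $\Oh(n+|X^*|)$.
\end{theorem}

Apart from the input, only the dictionaries need more than $\Oh(|X^*|)$ words of address space. Replacing them by hash tables gives space $\Oh(|X^*|)$ with the same bound on the expected time. Balanced search trees give this space deterministically, at the cost of a factor $\log|X^*|$ in time.

\section{Algorithm II: Packing Grids into Words}\label{sec:two}

In this section we prove the following theorem.

\begin{theorem}\label{thm:two}
There is a Las Vegas algorithm that computes the characteristic vector of $X^*$, packed into words, and finds a subset attaining a given target if one exists, in expected time $\Oh(n+m(\log\log m)^{\Oh(1)}/\log m)$.
\end{theorem}

We assume that $m$ exceeds a suitable constant. We write $\lambda=\log\log m$, and $\poly(\lambda)$ stands for $\lambda^{\Oh(1)}$. For real $z$, let $\|z\|$ be the distance from $z$ to the nearest multiple of $m$.

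\subsection{Reducing the Input}\label{sec:reduce}

As in~\cite{KX,LeLe}, we control the number of distinct residues by a completeness theorem.

\begin{theorem}[DeVos, Goddyn, Mohar and \v{S}\'amal~\cite{DGMS}]\label{thm:dgms}
If $Y$ is a set of at least $8\sqrt d$ distinct units of $\Z_d$, then every element of $\Z_d$ is a subset sum of $Y$.
\end{theorem}

Suppose there are more than $m^{3/4}$ distinct residues. Compute the orders of $\lceil m^{3/4}\rceil$ of them. Since $m$ has $m^{o(1)}$ divisors, some order $d$ occurs at least $8\sqrt m$ times, and in particular $d\ge\sqrt m$. By Theorem~\ref{thm:dgms}, the subset sums of these residues form the subgroup of order $d$. So $X^*$ is the preimage of the set of subset sums modulo $m/d\le\sqrt m$. Theorem~\ref{thm:one} computes that set in time $\Oh(n+\sqrt m)$. We then write out the periodic vector in time $\Oh(m/\log m)$.

Otherwise, we replace $\mu$ copies of $x$ by the entries $x,2x,\dots,2^{b-1}x,(\mu-2^b+1)x$, where $b=\lfloor\log(\mu+1)\rfloor$. Then, as in~\cite{KX,Simple}, we repeatedly replace three equal entries $x,x,x$ by the two entries $x,2x$. Neither operation changes $X^*$. In time $m^{3/4+o(1)}$ we obtain a plain list in which every residue occurs at most twice.

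From now on, $n$ denotes the length of this list. If $n<\frac12\log m$, then $|X^*|\le\sqrt m$ and Theorem~\ref{thm:one} is fast enough. So we assume
\[
\tfrac12\log m\le n\le m^{3/4+o(1)}.
\]

\subsection{Choosing the Grid}

Fix a prime $p$ with $\frac12\log m\le p\le\log m$. For $0\le x<m$ let $\cell(x)=\lfloor px/m\rfloor\in\Z_p$. We first spread the input over the cells.

\begin{lemma}\label{lem:unit}
For a large enough constant $\kappa$, a uniformly random unit $u$ of $\Z_m$ has the following two properties with probability at least $1/2$.
\begin{enumerate}
\item[(i)] At most $\kappa\lambda n^2/p$ ordered pairs $(i,j)$ satisfy $\cell(ux_i)=\cell(ux_j)$.
\item[(ii)] $\|ru\|>m/p$ for all integers $1\le r\le p/(\kappa\lambda)$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $z\ne0$ has order $d$, then $uz$ is uniform among the $\varphi(d)$ elements of order $d$. At most $2d/p$ of them have norm at most $m/p$. Hence
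\[
\Pr[\|uz\|\le m/p]\le\frac{2d}{p\,\varphi(d)}=\Oh(\lambda/p).
\]
A union bound shows that (ii) fails with probability $\Oh(1/\kappa)$. At most $2n\le4n^2/p$ pairs have $x_i=x_j$, so the expected number of pairs in (i) is $\Oh(\lambda n^2/p)$. Now apply Markov's inequality.
\end{proof}

We sample $u$ until both properties hold and multiply all entries by $u$. The multiplication is undone in Section~\ref{sec:output}. Put $\theta=1/(12\kappa\lambda)$ and $k=\lceil6\theta^{-2}\ln p\rceil=\Oh(\lambda^3)$.

\begin{lemma}\label{lem:block}
Draw entries $y_1,\dots,y_k$ uniformly without replacement. With probability at least $1-1/p$, every element of $\Z_p$ is a subset sum of $\cell(y_1),\dots,\cell(y_k)$.
\end{lemma}
\begin{proof}
By Fourier inversion, every element of $\Z_p$ has at least $(2^k/p)(1-\Phi)$ representations, where
\[
\Phi=\sum_{\xi=1}^{p-1}\prod_{i=1}^k\bigl|\cos(\pi\xi\cell(y_i)/p)\bigr|.
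\]
Fix $\xi$. At most $3\theta p$ cells $s$ have $\xi s/p$ within $\theta$ of an integer. By (i) and Cauchy--Schwarz, they contain at most $\sqrt{3\theta\kappa\lambda}\,n=n/2$ entries. Since $k\le n/4$, each draw avoids these cells with probability at least $1/3$, whatever the earlier draws were. In that case its factor is at most $1-\theta^2$. So $\E\Phi\le p(1-\theta^2/3)^k\le1/p$, and Markov's inequality applies.
\end{proof}

Let $q_1<\dots<q_c=q$ be the first $c$ primes and let $W=q_1\cdots q_c$. Here $c$ is maximal subject to $100\,Wcq(k+1)\le p$. Then $c\le q=\Oh(\lambda)$ and $\log m/\poly(\lambda)\le W\le\log m$. Put $M=m/W$, which need not be an integer. Our goal is expected time $\poly(\lambda)\cdot M$.

Shuffle the list uniformly at random; we will process it in the resulting order $x_1,\dots,x_n$. Cut the last $ck$ entries into $c$ \emph{blocks} of length $k$. In block $j$, look for a subset whose cells sum to $\lfloor p/q_j\rfloor$ modulo $p$, and let $v_j\in\Z_m$ be the sum of its entries. We do this by a deterministic dynamic program, so \emph{$v_j$ depends on block $j$ only}. If there is no such subset, we set $v_j=0$ and call the shuffle a failure.

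By Lemma~\ref{lem:block}, a shuffle fails with probability at most $c/p\le1/2$. We repeat until one succeeds. Then
\begin{equation}\label{eq:approx}
\|v_j-m/q_j\|\le\frac{(k+1)m}{p}\le\frac{M}{100cq}\qquad(1\le j\le c).
\end{equation}

For $\alpha\in\Z^c$ write $\alpha\cdot v=\sum_j\alpha_jv_j$. For integers $r\ge1$ let
\[
B_r=\{\alpha\cdot v:\ |\alpha_j|\le rq\text{ for all }j\},
\]
so that $B_r+B_s=B_{r+s}$. A point $z\in\Z_m$ is \emph{$r$-mixed} for $S$ if $z+B_r$ meets both $S$ and its complement. Let $\mu_r(S)$ be the number of $r$-mixed points.

\subsection{Few Points Are Mixed}

The next lemma is the heart of the analysis. In its statement the shuffle is not conditioned on success. That conditioning at most doubles the expectation.

\begin{lemma}\label{lem:mixed}
If $r\le\poly(\lambda)$, then $\E\sum_{i=0}^{n-1}\mu_r(S^i)\le\poly(\lambda)\cdot m$.
\end{lemma}
\begin{proof}
Let $\ell=2rq+1$ and $\varepsilon=1/(6ck\ell^2)$. Let $Q=\{-rq,\dots,rq\}^c$ and $Q_j=\{\alpha\in Q:\alpha_j=0\}$. For a set $S$, the \emph{$j$-pattern} at $z$ is the function $\alpha\mapsto\mathbf 1_S(z+\alpha\cdot v)$ on $Q_j$. Let $b_j(z)$ be the smaller of its number of zeros and its number of ones.

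Call $z$ \emph{$(j,y)$-fast} if
\[
|\{\alpha\in Q_j:\ z+\alpha\cdot v\in(S+y)\setminus S\}|\ge\max\{1,\varepsilon b_j(z)\}.
\]
Let $f_j(y,S)$ be the number of $(j,y)$-fast points. This number does not depend on $v_j$.

Each $S^i$ satisfies $S^i=\sigma-S^i$ for $\sigma=x_1+\dots+x_i$, and $Q_j=-Q_j$. So for $S^i$, a point $z$ is $(j,-y)$-fast exactly when $\sigma-z$ is $(j,y)$-fast. Hence $f_j(-y,S^i)=f_j(y,S^i)$.

\emph{Step 1: mixed points give fast points.} We claim that
\begin{equation}\label{eq:iso}
\mu_r(S^i)\le2\ell\sum_{j=1}^c\ \sum_{y\text{ in block }j}f_j(y,S^i).
\end{equation}
Let $z$ be $r$-mixed. Colour $\alpha\in Q$ by $\mathbf 1_{S^i}(z+\alpha\cdot v)$, and let $b\ge1$ be the size of the smaller colour class.

We use canonical paths~\cite{JS}. Join each point of the smaller class to each point of the other class by the grid path that corrects the coordinates in order. There are at least $b\ell^c/2$ paths, and each grid edge lies on at most $\ell^{c+1}$ of them. So at least $b/(2\ell)$ edges are bichromatic. The edges fall into fewer than $c\ell$ layers, each joining $\alpha_j=h$ to $\alpha_j=h+1$ for some $j$ and $h$. Hence, for some $j$ and $h$, the $j$-patterns at $z_0=z+hv_j$ and at $z_0+v_j$ differ in at least $b/(2c\ell^2)$ positions. Also $b_j(z_0)\le b$.

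Write $v_j=y_1+\dots+y_t$ with $t\le k$ entries of block $j$, and put $z_s=z_0+y_1+\dots+y_s$. Let $d$ be the largest Hamming distance between the $j$-patterns at two consecutive points $z_{s-1},z_s$. Then $d\ge b/(2ck\ell^2)>0$, and for all $s$,
\[
b_j(z_s)\le b+kd\le3ck\ell^2d=\frac{d}{2\varepsilon}.
\]
Take an $s$ attaining the maximum. If at least $d/2$ positions change from $1$ at $z_{s-1}$ to $0$ at $z_s$, then $z_s$ is $(j,y_s)$-fast. Otherwise at least $d/2$ positions change from $0$ to $1$, and $z_{s-1}$ is $(j,-y_s)$-fast.

The point $z$ is determined by $j$, the entry $y_s$, the sign, the fast point, and $h$. There are at most $\ell$ choices for $h$. This proves~\eqref{eq:iso}.

\emph{Step 2: exchange.} Let $i<n-ck$ and fix a position in block $j$, holding the entry $y$. Swapping this entry with $x_{i+1}$ preserves the uniform distribution on orders. It changes neither $S^i$ nor any $v_{j'}$ with $j'\ne j$. Therefore
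\[
\E f_j(y,S^i)=\E f_j(x_{i+1},S^i).
\]

\emph{Step 3: a point is rarely fast.} Fix the order, $j$ and $z$. As $i$ grows, the $j$-pattern at $z$ only gains ones. Whenever $z$ is $(j,x_{i+1})$-fast for $S^i$, it gains at least $\max\{1,\varepsilon b_j(z)\}$ of them in step $i+1$. While the ones are in the minority, each such step after the first multiplies their number by at least $1+\varepsilon$. Afterwards, each such step multiplies the number of zeros by at most $1-\varepsilon$, and it requires a remaining zero. The pattern has at most $\ell^c$ positions, so there are $\Oh(\varepsilon^{-1}c\log\ell)$ such steps. Thus
\[
\sum_if_j(x_{i+1},S^i)=\Oh(m\,\varepsilon^{-1}c\log\ell).
\]

Combine the three steps, and use $\mu_r\le m$ for the last $ck$ values of $i$. The expectation is at most $2\ell ck\cdot\Oh(m\varepsilon^{-1}c\log\ell)+ckm$, which is $\poly(\lambda)\cdot m$.
\end{proof}

\subsection{Data Structure for Packed Grids}

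Let $\mathcal I=\prod_j\{0,\dots,q_j-1\}$ and $P=\{\alpha\cdot v:\alpha\in\mathcal I\}\subseteq B_1$. By the Chinese remainder theorem, $\alpha\mapsto\sum_j\alpha_j/q_j\bmod1$ is a bijection from $\mathcal I$ to the multiples of $1/W$ in $[0,1)$. By~\eqref{eq:approx}, $P$ therefore consists of $W$ points, one within $M/100$ of each multiple of $M$.

Let $e_0$ be the point of $P$ near $M$, and let $e_j=q_jv_j$ for $1\le j\le c$. All of these lie in $B_1$. We represent them by integers with
\[
|e_0-M|\le\frac{M}{100},\qquad |e_j|\le\frac{q_jM}{100cq}\quad(1\le j\le c).
\]

Let $A$ be the set of integers in $[-2M,2M]$. Its elements are called \emph{anchors}, and those in $[-M,M]$ are \emph{core} anchors. For $z\in\Z_m$, let $\beta(z)\in\mathcal I$ index the point of $P$ belonging to the multiple of $M$ nearest to $z$. Then $\pi(z)=z-\beta(z)\cdot v$ is a core anchor. With a table of size $W$, both maps take constant time.

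For the current set $S$, define the $W$-bit word
\[
\word(z)=\bigl(\mathbf 1_S(z+\alpha\cdot v)\bigr)_{\alpha\in\mathcal I},
\]
with the bits in mixed-radix order. We store $\word(a)$ for every anchor $a$. To test whether $z\in S$, we read bit $\beta(z)$ of $\word(\pi(z))$.

\begin{lemma}\label{lem:shift}
Given $y\in\Z_m$ and $Z\subseteq A$, we can compute $\word(a-y)$ for all $a\in Z$ in time $\Oh\bigl(1+|Z|+c\,|A\cap(Z-y+B_1)|\bigr)$.
\end{lemma}
\begin{proof}
For $\beta\in\mathcal I$ put $F_{\beta,j}(b)=\word(b+\beta_1v_1+\dots+\beta_jv_j)$. For $z=a-y$ we want $F_{\beta(z),c}(\pi(z))$.

Consider bit $\alpha$ of $F_{\beta,j}(b)$. If $\alpha_j+\beta_j<q_j$, it is the bit of $F_{\beta,j-1}(b)$ whose index has $\alpha_j$ replaced by $\alpha_j+\beta_j$. Otherwise it is the bit of $F_{\beta,j-1}(b+e_j)$ whose index has $\alpha_j$ replaced by $\alpha_j+\beta_j-q_j$. So $F_{\beta,j}(b)$ is obtained from these two words by two shifts and two precomputed masks.

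We evaluate this recursion with memoization. Every argument has the form $b=\pi(z)+\sum_{j\in J}e_j$ with $J\subseteq\{1,\dots,c\}$. It lies in $A$, because the sum has absolute value at most $M/100$. It lies in $z+B_1$, because the coefficient of $v_j$ in $b-z$ is $-\beta_j$ or $q_j-\beta_j$. Finally, $A-y$ is an interval of length at most $4M$, so only $\Oh(1)$ values of $\beta$ occur.
\end{proof}

Let $\Gamma$ be the graph on $A$ in which two anchors are adjacent if they differ by one of $e_0,\dots,e_c$. Let $\Delta=4+4cq$.

\begin{lemma}\label{lem:path}
If $a,a'\in A$ and $a'-a\in B_3$, then $a$ and $a'$ have distance at most $\Delta$ in $\Gamma$.
\end{lemma}
\begin{proof}
Write $a'-a\equiv\alpha\cdot v$ with $|\alpha_j|\le3q$. Choose an integer $s$ with $|s|\le W/2$ and $\sum_j\alpha_j/q_j\equiv s/W\pmod1$. By~\eqref{eq:approx}, $\|a'-a-sM\|\le0.03M$, so $|s|\le4$.

Write $e_0=\gamma\cdot v$ with $\gamma\in\mathcal I$. Then $\sum_j(\alpha_j-s\gamma_j)/q_j$ is an integer. As the $q_j$ are distinct primes, each $t_j=(\alpha_j-s\gamma_j)/q_j$ is an integer, and $|t_j|\le7q/q_j\le4q$. Hence
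\[
a'-a\equiv se_0+\sum_{j=1}^ct_je_j\pmod m.
\]
Both sides have absolute value less than $5M<m/2$, so they are equal as integers.

This expresses $a'-a$ as a sum of at most $\Delta$ steps, each of length at most $1.01M$. We order them as follows, starting from $a$. While steps of both signs remain, take a positive step if the current position is at most $0$, and a negative step otherwise. The remaining steps lead monotonically to $a'$. The whole walk stays in $A$.
\end{proof}

Call a core anchor $a$ \emph{rough} if $S$ is not constant on $(a+P)\cup\bigcup_{j\ge1}(a+e_j+P)$. This can be tested from $c+1$ stored words. We keep the rough anchors in a linked list, at a cost of $\Oh(c^2)$ per changed word. We need two properties.
\begin{enumerate}
\item[(R1)] Every rough anchor is $2$-mixed.
\item[(R2)] If $z$ is $1$-mixed, then $z+B_2$ contains a rough anchor.
\end{enumerate}
The first is immediate. For the second, $z+B_1$ contains a point $z'\in\partial_{v_j}S$ for some $j$. We have $z'\in\pi(z')+P$, and $z'+v_j$ lies in $\pi(z')+P$ or in $\pi(z')+e_j+P$. So $\pi(z')$ is rough, and it lies in $z+B_2$.

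\subsection{From Packed Grids to Modular Subset Sum}

Let $K=g\Z_m$, with $g\mid m$, be the subgroup generated by $v_1,\dots,v_c$. It contains $P$, so $g\le M$. Using Lemma~\ref{lem:order}, we precompute the new sums modulo $g$ for every step, in time $\Oh(\lambda M)$. We initialize the words and the rough list for $S=\{0\}$ in time $\poly(\lambda)\cdot M$.

Consider a step with element $y$, and let $A^+=A\cap((S+y)\setminus S)$. Membership in $A^+$ can be tested in constant time. We proceed as follows.
\begin{enumerate}
\item Start a breadth-first search in $\Gamma$ from $b$ and $\pi(b+y)$, for all rough anchors $b$. Let $Z$ be the set of anchors within distance $\Delta$ of these starting points.
\item Let $Z'$ contain $\pi(z)$ for one representative $z$ of each new sum modulo $g$ of this step. Search the induced graph $\Gamma[A^+]$ from $(Z\cup Z')\cap A^+$.
\item Compute $\word(a-y)$ for all $a\in Z$ by Lemma~\ref{lem:shift}. Then replace $\word(a)$ by $\word(a)\vee\word(a-y)$ for all $a\in Z$.
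\item Set $\word(a)$ to all ones for every $a\notin Z$ reached in item~2. Update the rough list.
\end{enumerate}

\paragraph*{Correctness}
The set $Z$ contains every anchor $a$ such that $a$ or $a-y$ is $1$-mixed. Indeed, by (R2) there is then a rough anchor $b$ with $b\in a+B_2$ or $\pi(b+y)\in a+B_3$, and Lemma~\ref{lem:path} applies.

The words of anchors in $Z$ are updated correctly. For $a\notin Z$, the set $S$ is constant on $a+B_1$ and on $a-y+B_1$. So $\word(a)$ has to change exactly when $a\in A^+$, and it then becomes all ones. It remains to show that item~2 reaches all of $A^+$.

Suppose a component $D$ of $\Gamma[A^+]$ avoids $Z\cup Z'$. For each $a\in D$, the constancy just noted gives
\begin{equation}\label{eq:pure}
a+B_1\subseteq(S+y)\setminus S.
\end{equation}
In particular all neighbours of $a$ lie in $A^+$, so $D$ is a component of $\Gamma$.

Fix $a\in D$. We have $\pi(a)-a\in B_1$, and $\pi(z+v_j)-\pi(z)\in B_1$ for all $z$ and $j$. By Lemma~\ref{lem:path}, it follows that $\pi(z)\in D$ for every $z\in a+K$. Since $z\in\pi(z)+B_1$, inclusion~\eqref{eq:pure} gives $a+K\subseteq(S+y)\setminus S$. Thus $a\bmod g$ is a new sum modulo $g$. Then $D$ meets $Z'$, a contradiction.

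\paragraph*{Running Time}
Up to a factor $\poly(\lambda)$, one step costs
\[
1+|Z'|+|A^+|+|Z|+|A\cap(Z-y+B_1)|.
\]
Over all steps, the first three terms sum to at most $n+g+|A|=\Oh(M)$.

By (R1), for every $a\in Z$ one of $a$ and $a-y$ is $(\Delta+3)$-mixed. Hence, for every $b\in Z-y+B_1$, one of $b+y$ and $b$ is $(\Delta+4)$-mixed. So the last two terms are at most a constant times the number of $(\Delta+4)$-mixed points in the three intervals $A$, $A-y$ and $A+y$.

If $z$ is $(\Delta+4)$-mixed, then all $W$ points of $z+P$ are $(\Delta+5)$-mixed. Since $P$ is almost equally spaced, a point of $\Z_m$ lies in $z+P$ for at most five points $z$ of an interval of length $4M$. So the last two terms are $\Oh(\mu_{\Delta+5}(S)/W)$. By Lemma~\ref{lem:mixed}, their expected sum over all steps is $\poly(\lambda)\cdot m/W=\poly(\lambda)\cdot M$.

\subsection{Output and Solution Reconstruction}\label{sec:output}

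We now have the words of $S=uX^*$, where $X$ is the multiset before the multiplication by $u$. This already decides any target in constant time.

To produce the characteristic vector, let $w=\Theta(\log m)$ be a power of two with $w\ge p$. A $w\times w$ bit matrix can be transposed in time $\Oh(w\log w)$, by swapping off-diagonal blocks in $\log w$ rounds. Transposing the words of $w$ consecutive anchors gives, for each $\alpha\in\mathcal I$, the bits of $S$ on $w$ consecutive residues. Since $A+P=\Z_m$, we obtain the packed vector of $S$ in time $\Oh(\lambda M)$.

Next we undo the multiplication. Let $r\ge1$ be minimal such that $|ru-sm|\le m/p$ for some integer $s$. Then $r\le p$ by Dirichlet's theorem, $\gcd(r,s)=1$ by minimality, and $r>p/(\kappa\lambda)$ by Lemma~\ref{lem:unit}(ii). For $0\le i<r$, the point $iu$ is within $m/r$ of $ism/r$, and modulo $m$ the latter points are all the multiples of $m/r$. So every residue has the form $a+iu$ with $|a|\le2m/r$ and $0\le i<r$.

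For $w$ consecutive values of $a$ at a time, read the $r$ corresponding strings of $w$ bits from the vector of $S$, and transpose. For each $a$ this yields the bits
\[
\mathbf 1_S(a+iu)=\mathbf 1_{X^*}(u^{-1}a+i)\qquad(0\le i<r).
\]
These are consecutive bits of the output, and we write them in constant time. The total time is $\Oh(\lambda m/r)=\Oh(\lambda^2m/\log m)$.

To reconstruct a solution, we record every change of a stored word together with its step number. A word changes at most $W$ times, so the step $i$ that created a sum $z$ can be found in time $\Oh(W)$. Starting from $z=ut$, we repeatedly select $x_i$ and continue with $z-x_i$ until we reach $0$. This takes time $\Oh(nW)$. The entries of the list stand for disjoint groups of original elements, so we obtain a subset of the input.

In the periodic case of Section~\ref{sec:reduce}, Theorem~\ref{thm:one} gives a subset attaining $t$ modulo $m/d$ that uses no multiple of $m/d$. The remaining discrepancy lies in the subgroup of order $d$. We attain it by running the algorithm of this section on $\lceil8\sqrt m\rceil$ of the residues of order $d$. This completes the proof of Theorem~\ref{thm:two}.

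\appendix

\section{Subset Sums in Arbitrary Abelian Groups}\label{app:groups}

Algorithm I relies on intervals, which a general group does not have. Holding back elements of a random order, as in Algorithm II, provides a substitute.

\begin{theorem}
Given a list $X$ of $n$ elements of an abelian group $G$, a Las Vegas algorithm lists $X^*$ with an expected number of $\Oh(n+|X^*|)$ group operations, dictionary operations on group elements, and word operations.
\end{theorem}
\begin{proof}
Let $N=|X^*|$ and shuffle the list. Put $K_0=\{0\}$. As long as some entry lies outside $K_l$, let $a_l$ be the last such entry, and let $K_{l+1}$ be generated by $K_l$ and $a_l$. Let $F_l\subseteq G/K_l$ be the set of cosets contained in the current set $S$. Then $F_0=S$ and $|F_l|\le N/2^l$. The members of $F_{l+1}$ are the complete cycles of $F_l$ under addition of $a_l$.

\emph{Data structure.} Each member of $F_l$ has a record, which points to the record of its cycle once that cycle is complete. Given $z\in G$, one dictionary lookup and $l$ pointer steps find the record of $z+K_l$ or show that there is none.

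At level $l$ we maintain the list $\partial_{a_l}F_l$ and the maximal runs of $F_l$ in direction $a_l$, with the two ends of each run linked. An insertion then needs $\Oh(1)$ lookups. It also detects a completed cycle, which we traverse once and insert at level $l+1$. The levels with $\partial_{a_l}F_l\ne\emptyset$ are kept in a sorted linked list, at cost $\Oh(l+1)$ per insertion at level $l$.

When $F_l$ receives its first member, we read off $K_l$ from that coset. We store each element of $K_l$ with the least level containing it, and we find $a_l$ by continuing one backward scan of the input. All of this maintenance costs $\Oh(n+\sum_l(l+1)N/2^l)=\Oh(n+N)$.

\emph{One step.} Let $y$ be the next entry. If $y\in K_l$ or $F_l=\emptyset$, then $\partial_yF_l=\emptyset$. Otherwise $a_l$ exists, and we can compute $\partial_yF_l$ by Lemma~\ref{lem:search} in $G/K_l$, with $R=\{a_l\}$. Every hidden coset belongs to $\partial_yF_{l+1}$, so representatives of that set serve as $Z$. A visited point $z$ is marked in the record of $z$ or of $z+y$, whichever exists, using two separate flags.

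Call level $l$ \emph{live} if $y\notin K_l$ and $\partial_{a_l}F_l\ne\emptyset$. By downward induction, $\partial_yF_l=\emptyset$ beyond the last live level $l^*$, since the search there has no starting point. We find $l^*$ by walking along the sorted list until we meet a level with $y\in K_l$. We then compute $\partial_yF_l$ for $l=l^*,\dots,0$ and insert the new sums. If no level is live, the step adds nothing.

Charging the fixed cost of all searches to level $l^*$, the step costs
\[
\Oh\Bigl(1+\sum_{l:\,y\notin K_l}(l+1)^2\bigl(|\partial_yF_l|+|\partial_{a_l}F_l|\bigr)\Bigr).
\]

\emph{Total cost.} Every coset in $(F_l+y)\setminus F_l$ joins $F_l$ during the step. So the terms $|\partial_yF_l|$ sum to at most $2N/2^l$ over all steps.

Now fix $i$ and $l$, and consider the orders for which $K_l$ is defined and $x_i\notin K_l$. Swap $x_i$ with the entry $a_l$, whose position is at least $i$. Both entries precede $a_0,\dots,a_{l-1}$. So the swap preserves $K_l$, the position of $a_l$, and $S^{i-1}$. It is therefore an involution on these orders that exchanges $|\partial_{x_i}F_l|$ with $|\partial_{a_l}F_l|$ at step $i$. Hence the terms $|\partial_{a_l}F_l|$ also sum to at most $2N/2^l$ in expectation.

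The total expected cost is $\Oh(n+\sum_l(l+1)^2N/2^l)=\Oh(n+N)$.
\end{proof}

\end{document}
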